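\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\Mrai}{$(\mathcal{M}_{\{\mathrm{rai}\}})$}
\newcommand{\MFdB}{$(\mathcal{M}_{\{\mathrm{FdB}\}})$}
\newcommand{\Mdc}{$(\mathcal{M}_{\{\mathrm{dc}\}})$}
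\newcommand{\MCom}{$(\mathcal{M}_{\{\mathrm{C}^{\omega}\}})$}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the stability theorem for Roumieu ultraholomorphic
classes defined by weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl characterized inverse,
holomorphic and composition closedness for the Roumieu ultraholomorphic class
of a weight matrix in a sector. We give a short self-contained proof of their
result, for every opening and under the same hypotheses. One argument covers
both narrow and wide sectors. It needs no construction on the Riemann surface
of the logarithm and does not use the Fa\`a di Bruno formula. The three results
of Rodr\'iguez Salinas on which the original proof depends are replaced by one
application of the maximum principle and the estimate of one integral.
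\end{abstract}

\section{Introduction}

A class of functions defined by bounds on the derivatives is suited to nonlinear
problems only if one can divide and compose without leaving it. One would
therefore like to read these stability properties off the bounds.

For ultradifferentiable classes given by a sequence $(M_j)_j$, inverse closedness
is governed by the condition that the roots $(M_j/j!)^{1/j}$ be almost increasing.
This goes back to Rudin~\cite{Rudin}, Bruna~\cite{Bruna} and
Siddiqi~\cite{Siddiqi}. Rainer and Schindl~\cite{RS14,RS16} extended the theory
to weight matrices and to further operations, and P\"oschel~\cite{Poeschel}
treated the sequence case by means of formal power series.

For holomorphic functions in a sector, the opening enters the problem. Siddiqi
and Ider~\cite{SI} dealt with a single sequence and sectors contained in a
half-plane. Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl then obtained the
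characterization for weight matrices, in one theorem for openings at most $\pi$
and another for larger openings \cite[Thms.~5.8 and~5.12]{JMSS}; see also the
thesis~\cite{Miguel}. Their proof quotes three results from a memoir of
Rodr\'iguez Salinas~\cite{Salinas}: Gorny--Cartan inequalities in sectors, bounds
for the derivatives of a Mittag-Leffler function, and bounds for a second family
of special functions, defined in wide sectors of the Riemann surface of the
logarithm. It then runs through the Fa\`a di Bruno formula once for sufficiency
and twice for necessity, and refers to the ultradifferentiable theory for
composition.

The purpose of this note is to prove both theorems at once and from scratch.
The argument is shortened in four ways.
\begin{enumerate}
\item[(1)] Wide sectors need no theory of their own. Under the hypothesis made
on them, the root condition can fail only if the opening is less than $2\pi$.
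In that range, the integral that serves for narrow sectors serves again, so the
second family of special functions disappears.
\item[(2)] The Gorny--Cartan inequality that is needed follows from the maximum
principle, applied to a block of the Taylor series \emph{outside} the sector.
\item[(3)] The Fa\`a di Bruno formula is not used. Sufficiency is Cauchy's
inequality for the composition with a Taylor polynomial, and necessity comes
from the identity $v=1+fv$ for $v=1/(1-f)$.
\item[(4)] Composition requires no estimate, since under the assumptions
of~\cite{JMSS} the admissible outer functions are exactly the holomorphic ones.
\end{enumerate}
Besides elementary complex analysis, we use only Stirling's formula, Laplace's
integral for $1/\Gamma$, and the description of a log-convex minorant by its
Newton polygon.

The general plan, to regularize the weights and then invert a function whose
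derivatives at the vertex are large and alternate in sign, is that
of~\cite{SI,JMSS}. For narrow sectors, the function $E$ below and the inequality
behind Lemma~\ref{lem:GC} are due to Rodr\'iguez Salinas. We know his memoir only
through the statements quoted in~\cite{JMSS}, and claim no priority for the
classical devices by which we prove them. Other borrowed ideas are credited
where they appear.

Section~\ref{sec:prelim} fixes the conditions on sequences and matrices, and
Section~\ref{sec:classes} introduces the classes. The function to be inverted is
built in Section~\ref{sec:char}. Section~\ref{sec:stab} contains the theorem and
its proof, and Section~\ref{sec:ex} closes with the Gevrey example.

\section{Preliminaries on sequences and weight matrices}\label{sec:prelim}

\subsection{Sequences}

Let $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $0^0=1$. The symbols $\M$, $\LL$,
$\V$ stand for positive sequences indexed by $\NN_0$ with first term $1$, and
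$\check M_j:=M_j/j!$. For nonnegative sequences, $(x_j)\preceq(y_j)$ means that
$x_j\le C^{j+1}y_j$ for some $C$ and all $j\in\NN_0$. If this holds in both
directions, the sequences are \emph{equivalent}, written $(x_j)\approx(y_j)$.
For instance, $(j!)\approx(j^j)$ because $j!\le j^j\le e^jj!$.

A sequence $\LL$ is \emph{log-convex} if its quotients $\ell_j:=L_{j+1}/L_j$ are
nondecreasing. In that case $(L_j^{1/j})_{j\in\NN}$ is nondecreasing, and
\begin{equation}\label{eq:support}
L_j\ell_j^{\,n-j}\le L_n,\qquad j,n\in\NN_0.
\end{equation}
Any sequence $\LL$ with $L_j^{1/j}\to\infty$ has a largest log-convex minorant
$\LL^{\lc}$, given by the Newton polygon of the points $(j,\ln L_j)$; see
\cite[Ch.~I]{Mandelbrojt}. Thus $L^{\lc}_0=1$, and whenever $L^{\lc}_n<L_n$ there
are integers $0\le a<n<b$ and numbers $A,t>0$ with
\begin{equation}\label{eq:newton}
L_a=At^a,\qquad L^{\lc}_n=At^n,\qquad L_b=At^b.
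\end{equation}

\begin{definition}
For $\beta\in\RR$, we call $\M$ \emph{$\beta$-convex} if $(j^{\beta j}\check M_j)_j$
is equivalent to a log-convex sequence.
\end{definition}

The following comparison is a version of \cite[Lemma~3.1]{Poeschel}; see also
\cite[Lemma~1]{RS16}.

\begin{lemma}\label{lem:RP}
For a pair of sequences $(\M,\V)$ consider the conditions
\begin{itemize}
\item[\rm(R)] there is $C$ with $\check M_j^{1/j}\le C\,\check V_n^{1/n}$ for
$1\le j\le n$;
\item[\rm(P)] there is $H$ with $\check M_{j_1}\cdots\check M_{j_k}\le H^n\check V_n$
whenever $j_1,\dots,j_k\in\NN$ have sum $n$.
\end{itemize}
Then {\rm(R)} implies {\rm(P)}. If $\M$ is $\beta$-convex, then {\rm(P)} implies
{\rm(R)}; if moreover $\beta\le0$, the pair $(\M,\M)$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
For the first claim, multiply the inequalities
$\check M_{j_i}\le(C\check V_n^{1/n})^{j_i}$. If $\M$ is $\beta$-convex, the
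monotonicity of the roots of a log-convex sequence gives a constant $B$ with
\[
\check M_j^{1/j}\le B\,(m/j)^{\beta}\check M_m^{1/m},\qquad 1\le j\le m.
\]
For $\beta\le 0$ this proves the last claim. Finally, assume (P) and let
$1\le j\le n$. Write $n=j_1+\dots+j_k$ with $j\le j_i\le 2j$. Then
\[
\check M_j^{n/j}=\prod_{i=1}^k\check M_j^{j_i/j}
\le(2^{|\beta|}B)^n\prod_{i=1}^k\check M_{j_i}
\le(2^{|\beta|}BH)^n\check V_n.\qedhere
\]
\end{proof}

\subsection{Weight matrices}

A \emph{weight matrix} is a family $\cM=\{\M^{(p)}:p>0\}$ with
$M^{(p)}_j\le M^{(q)}_j$ for $p\le q$ and all $j$. Put $\check M^\circ_0:=1$ and
\[
\check M^{\circ}_n:=\max\{\check M_k\check M_{j_1}\cdots\check M_{j_k}:
k,j_1,\dots,j_k\in\NN,\ j_1+\dots+j_k=n\},\qquad n\in\NN.
\]
We need four conditions on $\cM$, named as in~\cite{RS14,JMSS}:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\Mrai & for every $p$ there is $q$ such that $(\M^{(p)},\M^{(q)})$ satisfies (R);\\
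\MFdB & for every $p$ there is $q$ with
$((\check M^{(p)})^{\circ}_n)_n\preceq(\check M^{(q)}_n)_n$;\\
\Mdc & for every $p$ there are $q,C$ with $M^{(p)}_{j+1}\le C^{j+1}M^{(q)}_j$ for all $j\in\NN_0$;\\
\MCom & there is $p$ with $\liminf_{j\to\infty}(\check M^{(p)}_j)^{1/j}>0$.
\end{tabular}
\end{center}

\section{Ultraholomorphic classes}\label{sec:classes}

For $\alpha>0$, let $S_\alpha$ be the sector $|\arg z|<\alpha\pi/2$ of the Riemann
surface of the logarithm. When $\alpha<2$ we regard it as a subset of $\CC$. We
write $\cH(U)$ for the holomorphic functions on $U$, and for $f\in\cH(S_\alpha)$ we set
\[
[f]_n:=\sup_{z\in S_\alpha}\frac{|f^{(n)}(z)|}{n!},\qquad n\in\NN_0.
\]
The Roumieu classes of a sequence $\M$ and of a weight matrix $\cM$ are
\[
\cA_{\{\M\}}(S_\alpha):=\{f\in\cH(S_\alpha):([f]_n)\preceq(\check M_n)\},\qquad
\cA_{\{\cM\}}(S_\alpha):=\bigcup_{p>0}\cA_{\{\M^{(p)}\}}(S_\alpha).
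\]
If all derivatives of $f$ are bounded, as they are in these classes, the limits
\[
c_n(f):=\lim_{x\to0^+}\frac{(-1)^nf^{(n)}(x)}{n!}
\]
exist. Clearly $|c_n(f)|\le[f]_n$, and by Leibniz's rule
$c_n(fg)=\sum_{j=0}^nc_j(f)c_{n-j}(g)$.

\section{Characteristic functions in plane sectors}\label{sec:char}

We need a member of the class whose coefficients $c_n$ are positive and as large
as the class allows. It is obtained by summing dilates of a single function, as
in Bang's classical construction (compare \cite[Lemma~2.1]{Poeschel} and
\cite[Sect.~4.2]{JMSS}).

\begin{proposition}\label{prop:char}
Suppose that either $0<\alpha\le1$ and $\beta=2-\alpha$, or $1<\alpha<2$ and
$0<\beta<2-\alpha$. If $\M$ is $\beta$-convex, there are
$f\in\cA_{\{\M\}}(S_\alpha)$ and $\varepsilon>0$ such that
\[
|f|\le\tfrac12,\qquad c_0(f)=0,\qquad
c_n(f)\ge\varepsilon^n\check M_n\quad(n\in\NN).
\]
\end{proposition}

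\begin{proof}
We first show that, for some $\delta>0$,
\begin{equation}\label{eq:dist}
|u^\beta+z|\ge\delta(\Re u)^\beta,\qquad \Re u>0,\quad z\in S_\alpha.
\end{equation}
Let $\theta=\arg u$ and $\zeta=zu^{-\beta}$, so that
$|\arg\zeta|\le\alpha\pi/2+\beta|\theta|$. Hence $|\arg\zeta|\le\pi-\eta$, where
$\eta=\pi/2-|\theta|$ in the first case (in which $\beta\ge1$) and
$\eta=(2-\alpha-\beta)\pi/2$ in the second. As $0<\eta\le\pi/2$, we get
\[
|u^\beta+z|=|u|^\beta|1+\zeta|\ge|u|^\beta\sin\eta.
\]
In the first case $\sin\eta=\cos\theta\ge(\cos\theta)^\beta$, and in the second
$\eta$ is a constant. This proves~\eqref{eq:dist}.

For $s>0$ define
\[
E(z):=\frac1{2\pi i}\int_{\Re u=s}\frac{e^u\,du}{u^2(u^\beta+z)},\qquad z\in S_\alpha.
\]
By~\eqref{eq:dist}, the integrand is holomorphic for $\Re u>0$ and is
$O(|u|^{-2})$ in each closed vertical strip there, uniformly in $z$. So $E$ is
holomorphic, does not depend on $s$, and
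\[
\frac{(-1)^nE^{(n)}(z)}{n!}
=\frac1{2\pi i}\int_{\Re u=s}\frac{e^u\,du}{u^2(u^\beta+z)^{n+1}}.
\]
Take $s=n+1$. Using~\eqref{eq:dist} and $\int_{\Re u=s}|u|^{-2}|du|=\pi/s$ we
obtain the first formula below. Letting $z\to0$ and using Laplace's integral
$\frac1{2\pi i}\int_{\Re u=s}e^uu^{-x}du=1/\Gamma(x)$, $x>1$, we obtain the second:
\[
[E]_n\le\Big(\frac{e}{\delta(n+1)^{\beta}}\Big)^{n+1},\qquad
c_n(E)=\frac1{\Gamma(\beta(n+1)+2)}.
\]
By Stirling's formula, $([E]_n)\approx(c_n(E))\approx(n^{-\beta n})$.

Now choose a log-convex $\LL\approx(n^{\beta n}\check M_n)$, with quotients
$\ell_j$, and put
\[
F(z):=\sum_{j=0}^\infty2^{-j}L_j\ell_j^{-j}E(\ell_jz).
\]
By~\eqref{eq:support}, the series and all its termwise derivatives converge
uniformly on $S_\alpha$, and
\[
[F]_n\le2L_n[E]_n,\qquad
c_n(F)=c_n(E)\sum_{j=0}^\infty2^{-j}L_j\ell_j^{\,n-j}\ge2^{-n}L_nc_n(E).
\]
Both bounds are equivalent to $(\check M_n)$. So a small positive multiple of
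$F-c_0(F)$ has all the stated properties.
\end{proof}

\section{Stability properties}\label{sec:stab}

For an open set $U\subseteq\CC$, let $\cH_{\{\cM\}}(U)$ consist of those
$g\in\cH(U)$ such that for each compact $K\subset U$ there is $p$ with
$(\max_K|g^{(j)}|)_j\preceq\M^{(p)}$. The next two definitions are taken
from~\cite{JMSS}.

\begin{definition}
The class $\cA=\cA_{\{\cM\}}(S_\alpha)$ is
\begin{itemize}
\item[(i)] \emph{holomorphically closed} if $g\circ f\in\cA$ whenever $f\in\cA$,
$U$ is an open set containing $\overline{f(S_\alpha)}$, and $g\in\cH(U)$;
\item[(ii)] \emph{inverse-closed} if $1/f\in\cA$ whenever $f\in\cA$ and
$\inf_{S_\alpha}|f|>0$;
\item[(iii)] \emph{closed under composition} if (i) holds with $\cH_{\{\cM\}}(U)$
in place of $\cH(U)$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:reg}
Let $0<\alpha\le1$ and $L^{(p)}_j:=j^{(1-\alpha)j}M^{(p)}_j$, and assume that
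$(L^{(p)}_j)^{1/j}\to\infty$ for every $p$. The \emph{regularized matrix}
$\cM^\alpha=\{\M^{(p,\alpha)}:p>0\}$ is given by
\[
M^{(p,\alpha)}_j:=j^{(\alpha-1)j}(\LL^{(p)})^{\lc}_j.
\]
\end{definition}

Regularization does not change the class \cite[Thm.~5.7]{JMSS}. This rests on
the following inequality of Gorny--Cartan type.

\begin{lemma}\label{lem:GC}
Let $0<\alpha\le1$, $\beta=2-\alpha$ and $f\in\cH(S_\alpha)$. Let $0\le a<n<b$ be
integers and $A,t>0$. If $j^{\beta j}[f]_j\le At^j$ for $j=a$ and $j=b$, then
$n^{\beta n}[f]_n\le2e^{2\beta n}At^n$.
\end{lemma}

\begin{proof}
Passing to $f(z/t)/A$, we may assume $A=t=1$. Fix $z\in S_\alpha$, let $d=b-a$, and put
\[
Q(w):=\sum_{j=a}^{b-1}\frac{f^{(j)}(z)}{j!}\,w^{j-a}.
\]
For $w\in\overline{S_\alpha}$ the segment $[z,z+w]$ lies in $S_\alpha$, and
$w^aQ(w)$ is the difference of the Taylor remainders of $f(z+w)$ of orders $a$
and $b$. Hence
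\begin{equation}\label{eq:inside}
|Q(w)|\le[f]_a+[f]_b|w|^d\le a^{-\beta a}\big(1+(|w|/b^\beta)^d\big),
\qquad w\in\overline{S_\alpha}.
\end{equation}

The map $u\mapsto-u^\beta$ sends the half-plane $\Re u\ge0$ onto
$\CC\setminus S_\alpha$, and the imaginary axis onto $\partial S_\alpha$. The function
\[
G(u):=Q(-u^\beta)\,(1+u/b)^{-\beta d}
\]
is continuous on this half-plane and holomorphic inside it, and it tends to $0$
at infinity because $\deg Q<d$. On the imaginary axis $|1+u/b|\ge\max(1,|u|/b)$,
so $|G|\le2a^{-\beta a}$ there by~\eqref{eq:inside}. By the maximum principle this
bound holds in the whole half-plane. Together with~\eqref{eq:inside}, it gives
\[
|Q(w)|\le2a^{-\beta a}\big(1+|w|^{1/\beta}/b\big)^{\beta d},\qquad w\in\CC.
\]
On the circle $|w|=n^\beta$ the right-hand side is at most
$2a^{-\beta a}e^{\beta n}$. Cauchy's inequality for the coefficient of $w^{n-a}$ yields
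\[
n^{\beta n}\frac{|f^{(n)}(z)|}{n!}\le2e^{\beta n}\Big(\frac{n^a}{a^a}\Big)^{\beta}
\le2e^{2\beta n},
\]
since $n^a/a^a\le n^a/a!\le e^n$.
\end{proof}

\begin{proposition}\label{prop:equal}
In the situation of Definition~\ref{def:reg},
$\cA_{\{\cM\}}(S_\alpha)=\cA_{\{\cM^\alpha\}}(S_\alpha)$.
\end{proposition}

\begin{proof}
One inclusion follows from $M^{(p,\alpha)}_j\le M^{(p)}_j$. For the other, let
$f\in\cA_{\{\M^{(p)}\}}(S_\alpha)$, $\beta=2-\alpha$ and $\LL=\LL^{(p)}$. As
$(j!)\approx(j^j)$, there are $C,h$ with $j^{\beta j}[f]_j\le Ch^jL_j$ for all $j$. Then
\[
n^{\beta n}[f]_n\le2Ce^{2\beta n}h^nL^{\lc}_n,\qquad n\in\NN_0.
\]
Indeed, this is clear if $L^{\lc}_n=L_n$, and otherwise it follows
from~\eqref{eq:newton} and Lemma~\ref{lem:GC}. Since
$(n^{-\beta n}L_n^{\lc})\approx(\check M^{(p,\alpha)}_n)$, we get
$f\in\cA_{\{\M^{(p,\alpha)}\}}(S_\alpha)$.
\end{proof}

Cases (N) and (W) of the next statement are Theorems~5.8 and~5.12
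of~\cite{JMSS}, respectively.

\begin{theorem}\label{thm:main}
Let $\cM$ be a weight matrix and $\alpha>0$. Assume one of the following.
\begin{itemize}
\item[\rm(N)] $\alpha\le1$, and $(j^{(1-\alpha)j}M^{(p)}_j)^{1/j}\to\infty$ for every
$p>0$. In this case put $\cV:=\cM^\alpha$.
\item[\rm(W)] $\alpha>1$, and for every $p>0$ there is $\alpha_p>\alpha$ such that
$(j^{(1-\alpha_p)j}M^{(p)}_j)_j$ is equivalent to a log-convex sequence. In this
case put $\cV:=\cM$.
\end{itemize}
Then these three statements are equivalent:
\begin{itemize}
\item[$(a)$] $\cV$ satisfies \Mrai.
\item[$(b)$] $\cA_{\{\cM\}}(S_\alpha)$ is holomorphically closed.
\item[$(c)$] $\cA_{\{\cM\}}(S_\alpha)$ is inverse-closed.
\end{itemize}
If $\cM$ satisfies \MCom, they are also equivalent to
\begin{itemize}
\item[$(d)$] $\cA_{\{\cM\}}(S_\alpha)$ is closed under composition.
\end{itemize}
If, in addition, $\cV$ satisfies \Mdc, they are also equivalent to
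\begin{itemize}
\item[$(e)$] $\cV$ satisfies \MFdB.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\cV=\{\V^{(p)}:p>0\}$. In both cases
$\cA:=\cA_{\{\cM\}}(S_\alpha)=\cA_{\{\cV\}}(S_\alpha)$, by
Proposition~\ref{prop:equal} in case (N). Moreover, $\V^{(p)}$ is $\beta_p$-convex,
with $\beta_p=2-\alpha$ in case (N) and $\beta_p=2-\alpha_p$ in case (W).

\smallskip
$(a)\Rightarrow(b)$ We replace the inner function by its Taylor polynomial; a
similar device is applied to the outer function in \cite[Prop.~8.4.1]{Hormander}.
Let $f\in\cA$ and $g\in\cH(U)$, with $U\supset\overline{f(S_\alpha)}$ open. As $f$ is
bounded, for some $\delta\in(0,1]$ the closed $\delta$-neighbourhood $K$ of
$f(S_\alpha)$ is a compact subset of $U$. By $(a)$ there are $q$ and $h$ such that
\[
[f]_j\le\rho_n^{\,j}\quad(1\le j\le n),\qquad\text{where }
\rho_n:=h\,(\check V^{(q)}_n)^{1/n}.
\]
Fix $n\in\NN$ and $z\in S_\alpha$, and let $P(w)=\sum_{j=0}^nf^{(j)}(z)w^j/j!$. On the
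disc $|w|\le\delta/(2\rho_n)$ we have
$|P(w)-f(z)|\le\sum_{j\ge1}(\delta/2)^j\le\delta$, so $P(w)\in K$. Since
$P(w)=f(z+w)+O(w^{n+1})$, Cauchy's inequality on this disc gives
\[
\frac{|(g\circ f)^{(n)}(z)|}{n!}=\frac{|(g\circ P)^{(n)}(0)|}{n!}
\le\Big(\frac{2h}{\delta}\Big)^n\check V^{(q)}_n\max_K|g|.
\]
Also $|g\circ f|\le\max_K|g|$, and therefore $g\circ f\in\cA$.

\smallskip
$(b)\Rightarrow(c)$ Take $g(w)=1/w$ on $U=\CC\setminus\{0\}$.

\smallskip
$(c)\Rightarrow(a)$ Fix $p$. If $\beta_p\le0$, then $(\V^{(p)},\V^{(p)})$ satisfies
(R) by Lemma~\ref{lem:RP}. If $\beta_p>0$, Proposition~\ref{prop:char} applies to
$\V^{(p)}$ with $\beta=\beta_p$, because $\beta_p<2-\alpha$ in case (W). Let $f$ and
$\varepsilon$ be as given there. By $(c)$, the function $v:=1/(1-f)$ lies in $\cA$,
so there are $q,h$ with $[v]_n\le h^n\check V^{(q)}_n$ for $n\in\NN$. From $v=1+fv$ we get
\[
c_0(v)=1,\qquad c_n(v)=\sum_{j=1}^nc_j(f)\,c_{n-j}(v)\quad(n\in\NN).
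\]
By induction all $c_n(v)$ are positive, whence $c_n(v)\ge c_j(f)c_{n-j}(v)$ for
$1\le j\le n$. Iterating, we find for $j_1,\dots,j_k\in\NN$ with sum $n$ that
\[
\varepsilon^n\check V^{(p)}_{j_1}\cdots\check V^{(p)}_{j_k}
\le c_{j_1}(f)\cdots c_{j_k}(f)\le c_n(v)\le h^n\check V^{(q)}_n.
\]
Thus $(\V^{(p)},\V^{(q)})$ satisfies (P), and hence (R) by Lemma~\ref{lem:RP}.

\smallskip
From now on assume \MCom{} for $\cM$. Then there are $p_0$ and $\sigma\in(0,1]$ with
\begin{equation}\label{eq:lower}
M^{(p_0)}_j\ge\sigma^jj^j,\qquad j\in\NN_0.
\end{equation}

$(b)\Leftrightarrow(d)$ By~\eqref{eq:lower} and Cauchy's inequalities,
$\cH_{\{\cM\}}(U)=\cH(U)$ for every open $U$. So $(b)$ and $(d)$ are the same statement.

\smallskip
The remaining two implications are standard (see \cite[Lemma~1]{RS16} and
\cite[Lemmas~3.3 and~3.5]{Poeschel}), and we include their proofs.

\smallskip
$(e)\Rightarrow(a)$ The bound~\eqref{eq:lower} also holds for $\V^{(p_0)}$: in case
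(N), the sequence $(\sigma^jj^{(2-\alpha)j})_j$ is log-convex and lies below
$\LL^{(p_0)}$, hence below $(\LL^{(p_0)})^{\lc}$. It suffices to consider $p\ge p_0$.
Then $\check V^{(p)}_k\ge\sigma^n$ for $k\le n$, and so
\[
\check V^{(p)}_{j_1}\cdots\check V^{(p)}_{j_k}\le\sigma^{-n}(\check V^{(p)})^\circ_n,
\qquad n=j_1+\dots+j_k.
\]
By $(e)$, some pair $(\V^{(p)},\V^{(q)})$ satisfies (P), and hence (R).

\smallskip
$(a)\Rightarrow(e)$ Given $p$, \Mdc{} provides $q\ge p$ and $C$ with
$\check V^{(p)}_j\le C^j\check V^{(q)}_{j-1}$ for $j\in\NN$. By $(a)$ and
Lemma~\ref{lem:RP}, some pair $(\V^{(q)},\V^{(r)})$ satisfies (P). If
$j_1+\dots+j_k=n$, the numbers $k,j_1-1,\dots,j_k-1$ also have sum $n$. Since
$\check V^{(q)}_0=1$, it follows that
\[
\check V^{(p)}_k\check V^{(p)}_{j_1}\cdots\check V^{(p)}_{j_k}
\le C^n\check V^{(q)}_k\check V^{(q)}_{j_1-1}\cdots\check V^{(q)}_{j_k-1}
\le(CH)^n\check V^{(r)}_n.\qedhere
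\]
\end{proof}

\begin{remark}
In~\cite{JMSS}, \Mdc{} is assumed for $(d)$ as well; the proof shows that it is
needed only for $(a)\Rightarrow(e)$. If $\alpha\ge2$, then (W) forces $\beta_p<0$ for
all $p$, so $(a)$, $(b)$ and $(c)$ always hold. The results for a single sequence
\cite[Cors.~5.10 and~5.16]{JMSS} are the case of a constant matrix.
\end{remark}

\section{An example}\label{sec:ex}

Let $M^{(p)}_j=j^{sj}$ for all $p$, with $s>\alpha-1$. Theorem~\ref{thm:main} applies
with $\cV=\cM$ (take $\alpha_p=s+1$ if $\alpha>1$). It shows that the class is
inverse-closed exactly when $s\ge1$, as found in \cite[Sect.~7.1]{JMSS}.

In particular, for $\alpha-1<s<1$ the class contains a nonconstant function. Its
Taylor coefficients at a point of the sector are $O(C^nn^{(s-1)n})$, so it extends
to an entire function of order at most $1/(1-s)$ that is bounded on $S_\alpha$. The
existence of such functions is therefore part of what the theorem asserts. In
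the proof above, it is supplied by the single integral $E$.

\end{document}
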